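\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\MK{\mathsf{MK}}
\newcommand\No{\mathrm{No}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\D{\mathrm{D}}
\newcommand\Abb{\mathbb{A}}
\newcommand\Mbb{\mathbb{M}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\Afrak{\mathfrak{A}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Pcal{\mathcal{P}}
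\newcommand\Xcal{\mathcal{X}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ev{\operatorname{ev}}
\newcommand\rest{\mathord{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Surreal Universality and Global Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine whether the universality of the surreal numbers requires global choice. Over G\"odel--Bernays class theory with choice for sets, the surreals are a universal ordered field if and only if global choice holds. In contrast, relative to a supercompact cardinal, it is consistent with Morse--Kelley class theory that the surreals are a universal linear order while global choice fails, even for a sequence of pairs. This answers questions of Hamkins and of Barton and Williams.
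\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the mathematical price of doing without a global well-order. Conway's surreal numbers $\No$ are meant to have room for every ordered number system, including those which are proper classes. There are two standard ways to make this precise:

\begin{description}
\item[Line Universality] Every linearly ordered class embeds into $(\No,<)$.
\item[Field Universality] Every ordered field, whether a set or a proper class, embeds into the ordered field $\No$.
\end{description}

Both follow from global choice \cite{Conway,Ehrlich}. One enumerates the given structure in ordertype $\Ord$ and extends a partial embedding one step at a time. Is the enumeration needed? Hamkins \cite{Hamkins} asked this for the surreal line. The question for fields arises in Barton and Williams's study of \emph{class-theoretic potentialism} \cite{BW}, on which the sets are fixed but more classes can always be added. They show that global choice is awkward for the potentialist. A definable global well-order constrains the sets, while a generic one can make it impossible to add a truth predicate. They count the universality of the surreal field among the reasons for wanting global choice anyway, and record that it is open whether global choice is necessary for it.

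The two questions turn out to have opposite answers. We will establish the following:

\begin{enumerate}
\item Over $\GB$, \textbf{Field Universality} is equivalent to global choice. Indeed, global choice follows from the embeddability of a single ordered field, definable without parameters.
\item If a supercompact cardinal is consistent, then \textbf{Line Universality} does not imply global choice, even over $\MK$. It does not even provide choice functions for $\Ord$-sequences of pairs.
\end{enumerate}

The first result belongs with the derivations of choice from algebraic principles, such as Blass's theorem on bases \cite{Blass}. The second belongs with the separations of global choice from its consequences. Freire and Holy \cite{FH} obtained one for an axiom about hierarchies on the universe, and Holy, Palmer, and Schilhan \cite{HPS} have announced a model whose universe can be linearly ordered but not well-ordered. The difficulty in our case is that all class linear orders must be controlled at once.

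We proceed as follows. After fixing conventions in \S\ref{background}, we treat fields in \S\ref{fields} (Theorem~\ref{thm:field}). The model for \textbf{Line Universality} occupies the next three sections, which are independent of \S\ref{fields}. In \S\ref{selectors} we solve a version of the problem at one cardinal. In \S\ref{radin} we spread this solution along a Radin club, and in \S\ref{line} we analyse the linear orders of the resulting model (Theorem~\ref{thm:line}). We return to potentialism in \S\ref{conclusion}.

\section{Classes, orders, and the surreals}\label{background}

As in \cite{BW}, G\"odel--Bernays class theory $\GB$ and Morse--Kelley class theory $\MK$ include $\ZFC$ for sets but do not include global choice. The former has comprehension for formulae without class quantifiers, and the latter has full comprehension. Quotients of classes are formed using Scott's trick.

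We need only basic facts about $\No$; see \cite{Conway,Gonshor}. A surreal number is a sequence of signs of ordinal length, and we write the signs as $0<1$. If two such sequences disagree somewhere on their common domain, the first disagreement determines their order. In particular each lexicographic order $2^\alpha$ is a suborder of $\No$. Each surreal also has a unique normal form $\sum_y r_y\omega^y$, with real coefficients, whose support is a reverse well-ordered set of surreals. Addition is coefficientwise, the sign of a number is that of its leading coefficient, and leading exponents add under multiplication.

A \emph{cut} of a linear order or preorder is a downward closed subset. It is \emph{proper} if both it and its complement are nonempty. In an order with at least two points, each point $a$ yields a proper cut, namely $\{b:b<a\}$ or $\{b:b\le a\}$. The \emph{blocks} of a linear preorder are its equivalence classes. Sets of ordinals are linearly ordered by first difference.

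\section{Ordered fields and global choice}\label{fields}

\begin{theorem}\label{thm:field}
Over $\GB$ the following are equivalent.
\begin{enumerate}
\item Global choice.
\item Every class ordered field embeds into $\No$.
\item Every class ordered abelian group embeds into $(\No,+,<)$.
\end{enumerate}
\end{theorem}

That $(1)$ implies $(2)$ is Conway's theorem. To get from $(2)$ to $(3)$, take an ordered abelian group $B$. Order its rational group ring by the coefficient of the largest monomial $z^b$, and let $j$ embed the field of fractions into $\No$. If $b>0$ then $z^b$ exceeds every integer. So sending $b$ to the leading exponent of $j(z^b)$ is an embedding of ordered groups.

For the rest of the proof assume $(3)$. Write $\Zbb^{(\Ord)}$ and $\Rbb^{(\Ord)}$ for the groups of finitely supported vectors, with basis $\seq{e_\alpha:\alpha\in\Ord}$.

\begin{lemma}\label{lem:extend}
Let $u:F\to L$ be a homomorphism of class abelian groups, where $L$ is ordered. Then every homomorphism $w:\ker u\to\Zbb^{(\Ord)}$ extends to a homomorphism $\pi:F\to\Rbb^{(\Ord)}$.
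\end{lemma}

\begin{proof}
Order $A=\Zbb^{(\Ord)}$ by the last nonzero coordinate, and let
\[
B=(F\oplus A)/\{(k,-w(k)):k\in\ker u\}.
\]
Then $A$ sits in $B$ as the kernel of the map $B\to L$ induced by $u$. Order $B$ by declaring an element positive if its image in $L$ is positive or it is a positive element of $A$. Let $j$ embed $B$ into $\No$.

The leading exponents $y_\alpha$ of the numbers $j(e_\alpha)$ increase strictly with $\alpha$. Let $\pi_0(b)(\alpha)$ be the coefficient of $\omega^{y_\alpha}$ in $j(b)$. Since supports are reverse well-ordered, only finitely many of these coefficients are nonzero. So $\pi_0$ is a homomorphism $B\to\Rbb^{(\Ord)}$. The last nonzero coordinate of $\pi_0(e_\alpha)$ is $\alpha$, so these vectors form a basis of $\Rbb^{(\Ord)}$. Let $\pi$ be the composite of $F\to B$, of $\pi_0$, and of the linear automorphism sending each $\pi_0(e_\alpha)$ to $e_\alpha$.
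\end{proof}

We will apply this lemma just once, to solve a proper class of linear systems simultaneously.

\begin{definition}
A \emph{framed set of width $\lambda$} is a nonempty set $X$ of sets of ordinals together with an injection $i_x:X\to\lambda$ for each $x\in X$. A \emph{problem} consists of a framed set of limit width $\lambda$ and the following data.
\begin{itemize}
\item Maps $s_\alpha:X\to X$ for $\alpha<\lambda$ such that, for all $x,y\in X$, we have $s_\alpha(x)=s_\alpha(y)$ for all sufficiently large $\alpha$.
\item A map $t:X^2\to\Zbb^{(\Ord)}$ satisfying the \emph{cocycle identity} $t(x,y)+t(y,z)=t(x,z)$.
\end{itemize}
A \emph{solution} is a map $v:X\to\Rbb^{(\Ord)}$ with $v(x)-v(y)=t(x,y)$ for all $x,y$.
\end{definition}

Each problem has solutions, for instance $t(\cdot,x_0)$. The point is to find one without choosing $x_0$. The closure argument in the next proof adapts an idea from Eklof and Fuchs's work on Baer modules \cite{EF}, and the group involved is a relative of the tree modules of \cite{Saroch}.

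\begin{lemma}\label{lem:solve}
There is a class function assigning a solution to every problem.
\end{lemma}

\begin{proof}
The class of pairs $(P,x)$, where $P$ is a problem and $x$ is one of its points, has a definable linear order. Indeed, $i_x$ lets us list the points of $P$ and transfer all the data of $P$ to the ordinals. This canonically produces a set of ordinals from which $(P,x)$ can be recovered.

Consider quadruples $(\alpha,\sigma,P,x)$, where $(P,x)$ is such a pair and $\sigma$ is an increasing $\alpha$-sequence of ordinals. Identify $\sigma$ with its range and order the quadruples lexicographically. Let $L$ be the group of integer-valued functions on quadruples whose support is a set with finitely many members for each value of $\alpha$. Such supports are well-ordered, so $L$ is ordered by the first nonzero value.

Let $F$ be the free abelian group on symbols $[P,\ell,x]$, where $P$ is a problem of some width $\lambda$, $x$ is a point of $P$, and $\ell:\lambda\to\Ord$ is strictly increasing. Let $u:F\to L$ send $[P,\ell,x]$ to the characteristic function of
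\[
\{(\alpha,\ell\rest\alpha,P,s_\alpha(x)):\alpha<\lambda\}.
\]
Suppose $k=\sum n_{P,\ell,x}[P,\ell,x]$ is in $\ker u$. Then $\sum_x n_{P,\ell,x}=0$ for each $P$ and $\ell$. To see this, look at a level $\alpha$ by which the finitely many sequences occurring with $P$ have separated.

Using G\"odel pairing, view each vector as an array with a column for each ordinal, and let $\iota_\delta$ place a vector in column $\delta$. Put
\[
w(k)=\sum_{P,\ell}\iota_{\sup\ell}\Big(\sum_x n_{P,\ell,x}\,t_P(x,x_P)\Big),
\]
where $t_P$ is the cocycle of $P$ and $x_P$ is any point of $P$. As the coefficients in each inner sum add to zero, the choice of $x_P$ is irrelevant. So $w$ is a homomorphism on $\ker u$. Extend it to $\pi$ by Lemma~\ref{lem:extend}.

Now let $P$ be a problem. For points $x,y$, let $\beta(x,y)$ be the least ordinal from which on $s_\alpha(x)=s_\alpha(y)$, and set
\[
d(\ell,x,y)=\pi[P,\ell,x]-\pi[P,\ell,y]-\iota_{\sup\ell}\,t(x,y).
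\]
If $\ell$ and $\ell'$ agree below $\beta(x,y)$, then
\[
[P,\ell,x]-[P,\ell,y]-[P,\ell',x]+[P,\ell',y]\in\ker u.
\]
Since $\pi$ extends $w$, this gives $d(\ell,x,y)=d(\ell',x,y)$. That is, $d(\ell,x,y)$ depends only on $x$, $y$, and $\ell\rest\beta(x,y)$.

We may therefore define a particular $\ell$ by recursion. Let $\ell(\beta)$ be the least ordinal above the earlier values and above the indices of all nonzero columns of the vectors $d(\ell,x,y)$ with $\beta(x,y)=\beta$. Then column $\sup\ell$ of every $d(\ell,x,y)$ vanishes. Taking $v(x)$ to be column $\sup\ell$ of $\pi[P,\ell,x]$ gives a solution, defined uniformly from $P$ and $\pi$.
\end{proof}

\begin{lemma}\label{lem:framed}
There is a class function choosing a point from every framed set.
\end{lemma}

\begin{proof}
Fix a well-order of $H_{\omega_1}$. It gives a well-order of $\Rbb$ and hence one of $\Rbb^{(\Ord)}$. For infinite $\alpha$ we use the constructibly least injections of $\alpha+1$ and $\alpha^{<\omega}$ into $\alpha$. We proceed by recursion on the width $\lambda$. Each step calls on only a set of earlier values, so the recursion is available in $\GB$.

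Suppose $\lambda\le\omega$. The set $Z$ of first differences between members of $X$ is countable. Intersecting with $Z$ and collapsing $Z$ to an ordinal injects $X$ into $H_{\omega_1}$, so we can choose a point. If $\lambda$ is an infinite successor, reframe $X$ with width $\lambda-1$.

Suppose $\lambda>\omega$ is a limit. For $\alpha<\lambda$, join $x$ and $y$ by an edge if $i_x(y),i_y(x)<\alpha$, and let $E_\alpha$ be the relation of lying in the same component. These equivalence relations increase continuously, starting with equality, and their union is $X^2$. A path $x_0,\dots,x_n$ is determined by $x_0$ and the sequence $\seq{i_{x_k}(x_{k+1}):k<n}\in\alpha^{<\omega}$. Taking least codes of paths frames each $E_\alpha$-class with width $\max(\alpha,\omega)<\lambda$. Let $s_\alpha(x)$ be the point already chosen from the $E_\alpha$-class of $x$.

We define $t$ on $E_\alpha$ by recursion, so that it satisfies the cocycle identity on each class and vanishes only on the diagonal. Start with zero and take unions at limits. Given $t$ on $E_\alpha$, let
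\[
b(x)=t(x,s_\alpha(x))+e_{\seq{\alpha,\gamma(x)}},\qquad
\gamma(x)=i_{s_{\alpha+1}(x)}(s_\alpha(x)),
\]
and put $t(x,y)=b(x)-b(y)$ for $(x,y)\in E_{\alpha+1}$. This agrees with the earlier definition on $E_\alpha$. On $E_{\alpha+1}\setminus E_\alpha$ it is nonzero, as the two new basis vectors differ.

We have constructed a problem. The solution given by Lemma~\ref{lem:solve} is an injection $v:X\to\Rbb^{(\Ord)}$. Choose the point with least image.
\end{proof}

To find enough framed sets we use a result of Shelah \cite{Shelah}; see \cite{CFMRS} for this formulation.

\begin{theorem}[Shelah]
If $\mu$ is a singular strong limit cardinal of uncountable cofinality, then $\Pcal(\mu)\subseteq\HOD_x$ for some $x\subseteq\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
For each such $\mu$, the set of all $x\subseteq\mu$ with $\Pcal(\mu)\subseteq\HOD_x$ is nonempty. Each of its members $x$ well-orders $\Pcal(\mu)$ by the canonical well-order of $\HOD_x$, so this set is canonically framed. Lemma~\ref{lem:framed} thus chooses a well-order of $\Pcal(\mu)$, uniformly for a proper class of $\mu$. These combine into a well-order of all sets of ordinals. By choice for sets, every set is coded by a set of ordinals, and comparing least codes well-orders the universe.
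\end{proof}

We embedded only one group, the group $B$ built from the maps $u$ and $w$ of Lemma~\ref{lem:solve}, and its definition has no parameters.

\begin{corollary}\label{cor:onefield}
There is an ordered field, definable in the language of set theory without parameters, whose embeddability into $\No$ is equivalent over $\GB$ to global choice.
\end{corollary}

\section{Selector systems}\label{selectors}

We turn to linear orders. Our goal is the following.

\begin{theorem}\label{thm:line}
If $\ZFC$ with a supercompact cardinal is consistent, then so is $\MK$ together with these two assertions.
\begin{enumerate}
\item Every class linear order embeds into $(\No,<)$.
\item Some $\Ord$-sequence of two-element sets has no choice function.
\end{enumerate}
\end{theorem}

The classes of our model will be those definable from the orbit of a generic filter under a group. In this section we study such an orbit at a single cardinal.

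\subsection{Definability and cuts}

Suppose $N[G]$ is a set-generic extension of $N\models\ZFC$ and $S\in N[G]$. Write $\D(a)$ for the class of sets definable in $(N[G],\in,N)$ from $S$, $a$, and elements of $N$, and write $\D$ for $\D(\emptyset)$. As with ordinal definability, reflection gives a class function $\ev$, definable from $S$, with $\D(a)=\{\ev(v,a):v\in N\}$. We call $v$ a \emph{code}. A set of definitions needs only codes of bounded rank, and these can be well-ordered in $N$. So we can make uniform choices among definable objects by taking least codes.

The next lemma is the splitting construction familiar from the embedding of Borel linear orders into lexicographic orders \cite{HMS}.

\begin{lemma}\label{lem:cuts}
Let $I\in\D(a)$ be a linear order and let $\alpha>|I|$ be an infinite cardinal. Suppose that, for every $y\subseteq\alpha$, every $J\subseteq I$ in $\D(a,y)$ with at least two points has a proper cut in $\D(a,y)$. Then $\D(a)$ contains an embedding of $I$ into $2^\alpha$.
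\end{lemma}

\begin{proof}
Define $J_s\in\D(a,s)$ for $s\in2^{<\alpha}$, starting with $J_\emptyset=I$ and intersecting at limits. If $J_s$ has at least two points, let $J_{s\cat0}$ be its proper cut in $\D(a,s)$ with least code. Otherwise let $J_{s\cat0}=J_s$. Put $J_{s\cat1}=J_s\setminus J_{s\cat0}$. Each point of $I$ determines a branch in $2^\alpha$. Along it the sets decrease strictly until they reach a singleton, which happens before stage $\alpha$. Sending points to their branches is the embedding.
\end{proof}

\subsection{The forcing at one cardinal}

Regard $\Pcal(\nu)$ as a group under symmetric difference, written $+$. Our forcing chooses a point from every coset of enough small subgroups.

\begin{definition}
Let $\nu$ be inaccessible, put $\theta=\nu^+$, and suppose $2^\nu=\theta^{++}$. A \emph{selector system} at $\nu$ is a pair $(\Hcal,\Qbb)$. Here $\Hcal$ is a family of subgroups of $\Pcal(\nu)$, each of size at most $\theta$, and $\Qbb$ is a set of partial choice functions on their cosets, each of size at most $\nu$, ordered by reverse inclusion. We require:
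\begin{itemize}
\item[(S1)] Every subset of $\Pcal(\nu)$ of size $\theta$ is contained in a member of $\Hcal$.
\item[(S2)] $\Qbb$ contains all finite partial choice functions. It is closed under unions of two functions which agree on their common domain, and under the action of $\Pcal(\nu)$ given by $(\gamma p)(\gamma+c)=\gamma+p(c)$.
\item[(S3)] $|\Qbb|=2^\nu$, and any $\nu$ dense open subsets of $\Qbb$ have dense intersection.
\item[(S4)] If $|B|=\theta^+$, there are at most $\theta^+$ sets $H\cap B$ with $H\in\Hcal$. If $|J|\in\{\theta,\theta^+\}$, there are at most $|J|$ functions $p\rest J$ with $p\in\Qbb$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
If $\kappa$ is supercompact, then in some forcing extension $\kappa$ is supercompact and carries a selector system.
\end{lemma}

\begin{proof}
By Laver \cite{Laver}, make the supercompactness of $\kappa$ indestructible by $\mathord<\kappa$-directed closed forcing. By further such forcing arrange $2^\kappa=\theta$ and $2^\theta=\theta^+$, where $\theta=\kappa^+$. In this model take a vector space of dimension $\theta^{++}$ over the two-element field. Let $\Hcal$ consist of all its subgroups of size at most $\theta$, and $\Qbb$ of all partial choice functions of size at most $\kappa$. Then (S1), (S2), and (S4) hold for this group, and $\Qbb$ is $\mathord\le\kappa$-closed of size $\theta^{++}$.

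Now force with $\mathrm{Add}(\kappa,\theta^{++})$, keeping the same $\Hcal$ and $\Qbb$. This forcing is $\theta$-c.c. So new sets of size $\theta$ or $\theta^+$ are covered by old sets of the same size, which preserves (S1) and (S4). Easton's lemma gives (S3). Finally $2^\kappa=\theta^{++}$, so our vector space is now isomorphic to $\Pcal(\kappa)$.
\end{proof}

We record three properties of a selector system. They use only (S1), (S2), and (S4), and so they persist after forcing of size less than $\nu$.

\textbf{Mixing.} For $p,q\in\Qbb$, the conditions $p$ and $\gamma q$ are compatible for all but at most $\theta$ many $\gamma$. Indeed, if $H\in\Hcal$ includes every coset in their domains and $\gamma\notin H$, then $p$ and $\gamma q$ have disjoint domains.

\textbf{Selection.} A generic $g$ chooses a point $g(c)$ from each coset $c$, and $(\gamma g)(H)=\gamma+g(H)$ for $\gamma\in H\in\Hcal$. Hence the action on generics is free, and the orbit $Hg$ has exactly one member $x$ with $x(H)=0$.

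\textbf{$\Delta$-systems.} Let $\tau$ be regular and let $\seq{a_i:i<\tau^+}$ be sets of size less than $\tau$, with at most $\tau$ traces on any set of size $\tau$. Then $\tau^+$ of them form a $\Delta$-system. The usual proof applies: for $i$ of cofinality $\tau$, the set $a_i\cap\bigcup_{k<i}a_k$ lies in some $\bigcup_{k<\beta}a_k$ with $\beta<i$, and we stabilise first $\beta$ and then the trace.

So by (S4), a $\theta^{++}$-sequence from $\Hcal$ can be thinned to a $\Delta$-system of the same length. So can a $\theta^+$- or $\theta^{++}$-sequence of conditions, where we mean that the domains form a $\Delta$-system and the conditions agree on the root. In particular $\Qbb$ is $\theta^+$-c.c. If $\seq{r_i}$ is a $\Delta$-system of conditions, each $p\le r_0$ is compatible with all but at most $\nu$ of the $r_i$.

\subsection{Orders definable from an orbit}

\begin{proposition}\label{prop:local}
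Let $(\Hcal,\Qbb)$ be a selector system at $\nu$, and let $K\le\Pcal(\nu)$ have size $2^\nu$. Let $W$ be an extension of $V$ by forcing of size less than $\nu$, let $g\subseteq\Qbb$ be $W$-generic, and let $X=Kg$. Define $\D$ in $W[g]$, using $N=W$ and $S=X$.
\begin{enumerate}
\item If $y\in W[g]$ is a set of ordinals, then $y\in W$ or $g\in\D(y)$.
\item Every linear order in $\D$ has an embedding in $\D$ into some $2^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
All members of $X$ are $W$-generic and give the same extension and the same orbit. Let $x_\gamma$ be the canonical name for $\gamma g$. If $p$ forces a statement about some of the $x_\gamma$, with parameters from $W\cup\{X\}$, and $\epsilon\in K$, then $\epsilon p$ forces the same statement about the $x_{\gamma+\epsilon}$.

For $p\in\Qbb$ let $X_p=\{x\in X:p\in x\}$. Given $B\in W$ of size $\theta^+$, mixing shows that densely many conditions extend $\gamma p$ for some $\gamma\in K\setminus B$. By the chain condition, $|X_p|=\theta^{++}$.

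$(1)$ Suppose $y\notin W$, and let $\dot y$ name $y$. The set $Y=\{x\in X:\dot y^x=y\}$ is in $\D(y)$. If $|Y|\le\theta$, then $Y\subseteq Hg$ for some $H\in\Hcal$, by the chain condition. Then $Hg=HY\in\D(y)$. By selection some translate of $g$ is in $\D(y)$, and hence so is $g$.

Otherwise we find in $W$ distinct $\gamma_i\in K$ and conditions $r_i$, for $i<\theta^+$, such that $r_i$ forces $\dot y\notin W$ and $\dot y^{x_0}=\dot y^{x_{\gamma_i}}$. Thin out so that both $\seq{r_i}$ and $\seq{\gamma_ir_i}$ are $\Delta$-systems. Some statement $\xi\in\dot y$ is undecided by $r_0$. Choose $q\le\gamma_0r_0$ deciding it and $p\le r_0$ deciding it the other way. For all but at most $\theta$ many $i$, the conditions $r_i$, $p$, and $\gamma_iq$ are pairwise compatible. Their union forces $\dot y^{x_0}$ and $\dot y^{x_{\gamma_i}}$ both to be equal and to differ at $\xi$, a contradiction.

$(2)$ By $(1)$, each $\D(y)$ is either $\D$ or all of $W[g]$. So by Lemma~\ref{lem:cuts} it is enough to find a proper cut in $\D$ for each linear order $J\in\D$ with at least two points. Let $\dot a$ name a point of $J$, and now let $Y=\{x\in X:\dot a^x\in J\}$. If $\dot a^x$ is constant on $Y$, then $J$ has a point in $\D$ and we are done. Otherwise $J$ induces a linear preorder $\preceq$ on $Y$ with at least two blocks. Any proper cut of it generates a proper cut of $J$. Suppose that it has none in $\D$.

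Since $Y$ includes some $X_p$, it has size $\theta^{++}$. Of two inequivalent points, one is inequivalent to $\theta^{++}$ others. Replacing $g$ by that point, and reversing the order if necessary, we may assume that $\theta^{++}$ points lie strictly above $g$. Fix definitions of $Y$ and $\preceq$ from $X$ and a parameter in $W$, and let $p_0$ force that $\preceq$ is a linear preorder on $Y\subseteq X$ with these properties.

In $W$ choose distinct $\gamma_i\in K$ and $r_i\le p_0$, for $i<\theta^{++}$, with $r_i\Vdash x_0\prec x_{\gamma_i}$. Choose $H_i\in\Hcal$ containing $\gamma_i$ and including every coset in $\dom r_i$. Thin out so that $\seq{r_i}$, $\seq{\gamma_ir_i}$, and $\seq{H_i}$ are $\Delta$-systems. Let the subgroup $H$ be the root of the last. Put $p=r_0$ and $q=\gamma_0r_0$. Both force $x_0\in Y$.

We claim that if $\delta\in K\setminus H$, then no common extension $s$ of $p$ and $\delta q$ forces $x_\delta\preceq x_0$. Suppose $s$ does. Write $r=r_i$, $\gamma=\gamma_i$, and $\epsilon=\gamma+\delta$. Each of the following holds for all but at most $\theta$ many $i$.
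\begin{itemize}
\item $r$ is compatible with $s$, because $s\le r_0$.
\item $\gamma r$ is compatible with $\delta s$, because $\delta s\le\gamma_0r_0$.
\item $s$ is compatible with $\epsilon s$, by mixing.
\item $r$ is compatible with $\epsilon r$, because $\delta\notin H_i$ implies $\epsilon\notin H_i$.
\end{itemize}
For such an $i$, translating these pairs shows that $r$, $\epsilon s$, $\epsilon r$, and $s$ are pairwise compatible. In that order they force the four inequalities
\[
x_0\prec x_\gamma\preceq x_\epsilon\prec x_\delta\preceq x_0.
\]
This is absurd, and the claim follows.

Pass to a generic containing $p$. There $X_p\cup X_q\subseteq Y$, and by the claim $x\prec x'$ whenever $x\in X_p$ and $x'\in X_q$ lie in different $H$-orbits. Call $(x,x')\in X_p\times X_q$ \emph{bad} if $x'\preceq x$. Bad pairs $(x,x')$ and $(z,z')$ in different $H$-orbits would give $x'\preceq x\prec z'\preceq z\prec x'$. So all bad pairs lie in a single $H$-orbit. As $|X_p|>\theta$, some point of $X_p$ is strictly below all of $X_q$. The points strictly below all of $X_q$ therefore form a proper cut in $\D$, contradicting $p\le p_0$.
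\end{proof}

\section{Radin forcing with selectors}\label{radin}

To violate global choice we need such orbits at unboundedly many cardinals, and we must then handle the limits of those cardinals as well. Radin forcing lets us arrange that all the limits carry selector systems too. Interleaving other forcings with Radin forcing is a method going back to Foreman and Woodin \cite{FW}. We quote the basic theory of Radin forcing and prove what we need about our version.

\subsection{Measures and sections}

Assume from now on that $\kappa$ is supercompact and carries a selector system, as in Lemma~\ref{lem:exist}. Let $E$ be the set of $\nu<\kappa$ which carry one. For $\nu\in E$ fix a system $(\Hcal_\nu,\Qbb_\nu)$ and a bijection between $\Qbb_\nu$ and $\Pcal(\nu)$. Use it to regard the order and the group action as a structure $\Afrak_\nu$ on $\Pcal(\nu)$. If $q\in\Qbb_\nu$ corresponds to $a\subseteq\nu$ and $\xi\in E\cap(\nu+1)$, let $\bar q(\xi)\in\Qbb_\xi$ correspond to $a\cap\xi$.

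\begin{lemma}\label{lem:measures}
There are $\Omega\in E$ and sequences $\vec U(\nu)=\seq{U(\nu,i):i<o(\nu)}$ of normal measures on $\nu$, for $\nu\in E\cap(\Omega+1)$, with the following properties.
\begin{enumerate}
\item Each $U=U(\nu,i)$ concentrates on $E$, and
\[
[\xi\mapsto\vec U(\xi)]_U=\vec U(\nu)\rest i,\qquad[\xi\mapsto\Afrak_\xi]_U=\Afrak_\nu.
\]
\item $o(\Omega)=\Omega^+$, and $o(\nu)<\nu^+$ for $\nu<\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on $\nu\in E$, let $\vec U(\nu)$ be a maximal sequence of length at most $\nu^+$ satisfying $(1)$. Take $j:V\to N$ with critical point $\kappa$, where $N$ is closed under $2^\kappa$-sequences. Then $\kappa\in j(E)$. Let $U\in N$ be the derived normal measure and $k:\mathrm{Ult}(V,U)\to N$ the factor map. It fixes $H_{\kappa^+}$ and each of its elements, so it fixes each subset of $H_{\kappa^+}$ in its domain. Therefore $[\vec U]_U=j(\vec U)(\kappa)$ and $[\Afrak]_U=j(\Afrak)_\kappa$. If $j(o)(\kappa)<\kappa^+$ we could append $U$ in $N$, contradicting maximality. So by elementarity some $\nu\in E$ has $o(\nu)=\nu^+$. Let $\Omega$ be the least.
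\end{proof}

Replace $E$ by $E\cap(\Omega+1)$. Let $\Fcal_\nu=\bigcap_{i<o(\nu)}U(\nu,i)$, understood as $\Pcal(\nu)$ if $o(\nu)=0$. Call $A\subseteq E$ \emph{full} if $A\cap\nu\in\Fcal_\nu$ for every $\nu\in A$. A \emph{neighbourhood} of $\nu$ is a full set with maximum $\nu$. If $B\in\Fcal_\nu$, then by coherence $\{\xi\in B\cap E:B\cap\xi\in\Fcal_\xi\}\in\Fcal_\nu$. Iterating this $\omega$ times and intersecting shows that $B\cup\{\nu\}$ includes a neighbourhood of $\nu$.

For $\mu\in E$, \emph{Radin forcing} $\Mbb_\mu$ consists of pairs $(d,A)$, where $A$ is a neighbourhood of $\mu$ and the \emph{stem} $d$ is a finite subset of $A$ containing $\mu$. A condition is extended by enlarging $d$ and shrinking $A$. An extension is \emph{direct} if it has the same stem. Up to passing to direct extensions, this is the usual forcing defined from a coherent sequence. The following is standard; see \cite[\S5]{Gitik}.

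\begin{theorem}[Radin \cite{Radin}, Mitchell \cite{Mitchell}]\label{thm:radin}
Given a statement, every condition of $\Mbb_\mu$ has a direct extension deciding it. If $R\subseteq\Mbb_\Omega$ is generic, the stem points below $\Omega$ of conditions in $R$ form a club in $\Omega$. In $V[R]$, the cardinal $\Omega$ is regular, since $o(\Omega)=\Omega^+$. Each limit point $\mu<\Omega$ of the club is singular there, since $o(\mu)<\mu^+$.
\end{theorem}

\begin{definition}
A \emph{section} is a function $f$ with full domain such that, for each $\nu\in\dom f$, we have $f(\nu)\in\Qbb_\nu$ and $f$ agrees with $\overline{f(\nu)}$ on a neighbourhood of $\nu$. The forcing $\Pbb_\mu$ consists of pairs $(d,f)$, where $f$ is a section and $(d,\dom f)\in\Mbb_\mu$. Put $(e,h)\le(d,f)$ if $(e,\dom h)\le(d,\dom f)$ and $h\le f$ pointwise on $\dom h$. This extension is \emph{direct} if $e=d$. It is a \emph{Radin extension} if $h\subseteq f$. A condition lies \emph{above} $\rho$ if every point of the domain of its section exceeds $\rho$.
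\end{definition}

For $q\in\Qbb_\nu$, the function $\bar q$ is a section, and it represents $q$ in the ultrapower by each $U(\nu,i)$. By \L o\'s's theorem and Lemma~\ref{lem:measures}, the set on which two sections agree is full, as is the set on which one extends the other. Suppose finitely many conditions have the same stem $d$, and for each $\nu\in d$ their values at $\nu$ have a common extension $q_\nu$. Then they have a common direct extension with these values, obtained by using $\bar q_\nu$ on a small neighbourhood of each $\nu$. We obtain the following basic properties.

\textbf{Projections.} The maps $(d,f)\mapsto(d,\dom f)$ and $(d,f)\mapsto f(\mu)$ project $\Pbb_\mu$ to $\Mbb_\mu$ and to $\Qbb_\mu$.

\textbf{Factorisation.} A condition with $\nu<\mu$ in its stem splits as $t\cat u$, with $t\in\Pbb_\nu$ and with $u\in\Pbb_\mu$ above $\nu$. Below it the forcing is the product of the forcings below $t$ and below $u$. Since $E$ consists of inaccessibles, $u$ lies above $|\Pbb_\nu|$. A \emph{lower part} is $\emptyset$ or a member of some $\Pbb_\nu$ with $\nu<\mu$. There are $\mu$ lower parts, and each condition has the form $t\cat(\{\mu\},f)$ for a lower part $t$. Hence $\Pbb_\mu$, like $\Qbb_\mu$, is $\mu^{++}$-c.c.

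\textbf{Symmetry.} The group $\Pcal(\Omega)$ acts on $\Pbb_\mu$ by automorphisms, via $(\gamma f)(\nu)=(\gamma\cap\nu)f(\nu)$. That $\gamma f$ is a section is again \L o\'s's theorem.

\begin{observation}\label{obs:mix}
Let $u\in\Pbb_\Omega$ have first stem point $\xi$, and let $B\subseteq\Pcal(\xi)$ have size $2^\xi$. Then there is $\gamma\subseteq\Omega$ with $\gamma\cap\xi\in B$ such that $u$ and $\gamma u$ are compatible.
\end{observation}

\begin{proof}
Choose $\gamma\cap\nu$ successively for the stem points $\nu$. At each step there are $2^\nu$ candidates. By mixing, all but $\nu^+$ of them make the values at $\nu$ compatible.
\end{proof}

\subsection{Reduction to Radin forcing}

Let $O\subseteq\Pbb_\mu$ be open. Say that $p$ \emph{reduces} $O$ if every Radin extension of $p$ has a further Radin extension in $O$. Say that $p$ \emph{settles} $O$ if it either reduces $O$ or has no Radin extension in $O$. If $p$ lies above $\rho$, then we can settle any $\rho$ open sets by shrinking its domain. This follows from the first clause of Theorem~\ref{thm:radin} and the completeness of the measures. If $p$ reduces a union of open sets and settles each of them, then it reduces one of them.

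\begin{lemma}\label{lem:reduce}
Let $p\in\Pbb_\mu$ lie above $\rho$, and let $O_\alpha$ be open and dense below $p$ for $\alpha<\rho$. Then some direct extension of $p$ reduces every $O_\alpha$.
\end{lemma}

\begin{proof}
First suppose $p=(\{\mu\},f_0)$. Say that $q\in\Qbb_\mu$ \emph{accepts} a lower part $t$ for $O_\alpha$ if, for every neighbourhood $A$ of $\mu$ above the top of $t$, some Radin extension $u$ of $(\{\mu\},\bar q\rest A)$ has $t\cat u\in O_\alpha$. Acceptance passes to stronger $q$. By (S3) there is $q\le f_0(\mu)$ such that, for all $t$ and $\alpha$, either $q$ accepts $t$ for $O_\alpha$ or no extension of $q$ does. Fix $\alpha$, and let $T$ be the set of lower parts which $q$ accepts for $O_\alpha$.

Let $t\notin T$. We claim that the following holds for a set of $\xi$ in $\Fcal_\mu$: there is no $f$ with $f(\xi)\le\bar q(\xi)$ and $t\cat(\{\xi\},f)\in T$. Otherwise choose such $f_\xi$ for a set of $\xi$ in some $U(\mu,i)$. The function $\xi\mapsto f_\xi(\xi)$ represents some $r\le q$, and so $f_\xi(\xi)=\bar r(\xi)$ on a set in $U(\mu,i)$. Given a neighbourhood $A$ of $\mu$ above $t$, pick such a $\xi\in A$. Let $B\subseteq A$ be a neighbourhood of $\xi$ on which $f_\xi=\bar r$. Since $r$ accepts $t\cat(\{\xi\},f_\xi)$, there is a Radin extension $u$ of $(\{\mu\},\bar r\rest(A\setminus(\xi+1)))$ with
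\[
t\cat(\{\xi\},\bar r\rest B)\cat u\in O_\alpha.
\]
Thus $r$ accepts $t$, contrary to the choice of $q$. This proves the claim.

By normality, there is a neighbourhood $A$ of $\mu$ on which $\bar q\le f_0$ and in which every $\xi<\mu$ satisfies the claim for all $t\notin T$ lying below $\xi$. Suppose $\emptyset\notin T$. By induction on the length of the stem, every extension $t\cat(\{\mu\},f)$ of $(\{\mu\},\bar q\rest A)$ has $t\notin T$. But some such extension is in $O_\alpha$. Since $f$ agrees with $\overline{f(\mu)}$ on a neighbourhood of $\mu$, the condition $f(\mu)\le q$ accepts $t$, a contradiction.

So $q$ accepts $\emptyset$ for every $O_\alpha$. Choose $A$ so that $(\{\mu\},\bar q\rest A)$ extends $p$ and settles every $O_\alpha$. By acceptance it reduces them all.

For longer stems we use induction. Write $p=t_0\cat u_0$, where $u_0$ has stem $\{\mu\}$. For $t\le t_0$ let $O_{\alpha,t}=\{u\le u_0:t\cat u\in O_\alpha\}$. Each union $\bigcup_{t'\le t}O_{\alpha,t'}$ is dense below $u_0$. Take a direct extension $u_1$ of $u_0$ reducing these unions and settling every $O_{\alpha,t}$. Then
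\[
T_\alpha=\{t\le t_0:u_1\text{ reduces }O_{\alpha,t}\}
\]
is open and dense below $t_0$. By induction, some direct extension $t_1$ of $t_0$ reduces every $T_\alpha$. Then $t_1\cat u_1$ is as required.
\end{proof}

\begin{corollary}\label{cor:prikry}
Let $\Abb$ be a forcing, and let $u\in\Pbb_\mu$ lie above an infinite cardinal $\rho\ge|\Abb|$. Consider forcing with $\Abb\times\Pbb_\mu$ below $u$.
\begin{enumerate}
\item Given $\rho$ statements, there is a direct extension $u'$ of $u$ such that each statement is decided by $(a,u')$ for densely many $a\in\Abb$.
\item Every $\rho$-sequence of elements of $V$ in the extension belongs to the model generated by the generics for $\Abb$ and $\Mbb_\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\dot h$ name such a sequence, and let $O_{\alpha,a}$ be the set of $w\le u$ such that $(a,w)$ decides $\dot h(\alpha)$. As in the last paragraph of the previous proof, there is a direct extension $u'$ which, for each $\alpha$, reduces $O_{\alpha,a}$ for densely many $a$. If $u'$ is in the generic, then so is each Radin extension of $u'$ which projects into the Radin generic. These conditions, paired with conditions in the $\Abb$-generic, decide every $\dot h(\alpha)$. By density this gives $(2)$.

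For $(1)$, let $\dot h$ list the truth values. Split each $O_{\alpha,a}$ in two according to the value decided, and shrink $u'$ to settle both halves.
\end{proof}

\section{Linear orders without global choice}\label{line}

Let $G\subseteq\Pbb_\Omega$ be generic, with projection $R\subseteq\Mbb_\Omega$. Let $C\subseteq\Omega$ be the Radin club with $0$ added. For $\nu\in C$ let $G_\nu$ be the induced generic for $\Pbb_\nu$, where $\Pbb_0$ is trivial. Set
\[
S=\{\gamma G:\gamma\in\Pcal(\Omega)^V\},\qquad X_\nu=\{\gamma G_\nu:\gamma\in\Pcal(\nu)^V\}.
\]
Group elements always come from $V$. Each $x\in X_\mu$ has restrictions $x_\nu\in X_\nu$ for $\nu\le\mu$ in $C$, and for $\mu>0$ it projects to a generic $g^x\subseteq\Qbb_\mu$. By selection, $\Pcal(\mu)^V$ acts freely on $X_\mu$, and $x\mapsto g^x$ is injective.

From now on $\D$ refers to $V[G]$, with $N=V$ and this $S$. Write $\D_\nu(a)=\D(G_\nu,a)$ and $\D_\nu=\D(G_\nu)$. Note that $R$, the sequence of the $X_\nu$, and the restriction maps all lie in $\D$. Our model will be
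\[
M=(V_\Omega)^{V[G]},\qquad\Xcal=\{A\subseteq M:A\in\D_\nu\text{ for some }\nu\in C\}.
\]

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item $\Omega$ is inaccessible in $V[G]$, and every element of $M$ lies in some $\D_\nu$.
\item If $\rho\le\nu\in C$, then $\D_\nu$ contains every $\rho$-sequence of elements of $V$ and every subset of $\Pcal(\rho)$.
\item If $\nu<\mu$ are in $C$ and $G_\mu\in\D_\nu(a)$, then $G_\mu\in\D(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor the forcing at $\nu$ and apply Corollary~\ref{cor:prikry}. For $\rho$ below the least inaccessible of $V$ above $\nu$, all subsets of $\rho$ lie in $V[G_\nu]$, and all $\rho$-sequences from $V$ lie in $V[R][G_\nu]\subseteq\D_\nu$. This gives $(2)$. It also shows that $\Omega$ is a strong limit and that $M\subseteq\bigcup_\nu V[G_\nu]$. The model $V[R][G_\nu]$ arises by forcing with $\Pbb_\nu$ over the extension by the part of $R$ above $\nu$. So $\Omega$ is regular in each of these models, and hence in $V[G]$.

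For $(3)$, substitute each member of $X_\nu$ for $G_\nu$ in the definition of $G_\mu$, and keep the results which lie in $X_\mu$. They form a set $Y\in\D(a)$ containing $G_\mu$. The set $\{\gamma\subseteq\mu:\gamma G_\mu\in Y\}$ is the range of a partial function from $\Pcal(\nu)^V$ to $\Pcal(\mu)^V$, and this function lies in $V[G_\mu]$. By the $\mu^{++}$-c.c.\ and (S1), its range is contained in some $H\in\Hcal_\mu$. So $HG_\mu=HY\in\D(a)$. This orbit has a unique member $x$ with $g^x(H)=0$, and $G_\mu$ is a translate of $x$.
\end{proof}

\subsection{Approximating an order}

We next express a definable order as a pointwise limit of orders to which Proposition~\ref{prop:local} applies.

\begin{lemma}\label{lem:approx}
Let $0<\mu\in C$, and let $\mathord\preceq\in\D$ be a linear preorder on $X_\mu$. There is a sequence $\seq{\preceq_\nu:\nu\in C\cap\mu}\in\D$ of linear preorders on $X_\mu$ with the following properties.
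\begin{enumerate}
\item On each pair of points, $\preceq_\nu$ agrees with $\preceq$ for all sufficiently large $\nu\in C\cap\mu$. In particular, if $C\cap\mu$ has a maximum $\nu$, then $\preceq_\nu$ is $\preceq$.
\item The linear order of blocks of $\preceq_\nu$ has an embedding in $\D_\nu$ into some $2^\alpha$.
\item If $c$ is a block of $\preceq_\nu$, then $c\in\D_\nu$ or $G_\mu\in\D(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a definition of $\preceq$ from $S$ and a parameter in $V$. By adding a default clause, assume that it defines a linear preorder on $X_\mu$ whenever $\mu$ is in the club. For $\gamma,\delta\subseteq\mu$ in $V$, let $\phi_{\gamma,\delta}$ be the statement $\gamma\dot G_\mu\preceq\delta\dot G_\mu$. Factor the forcing at $\mu$. By Corollary~\ref{cor:prikry} and density, the upper generic contains a condition $u$ such that each $\phi_{\gamma,\delta}$ is decided by $p\cat u$ for densely many $p\in\Pbb_\mu$. Write $p\Vdash^*\phi$ for $p\cat u\Vdash\phi$.

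For every $\epsilon\subseteq\mu$ we have
\begin{equation}\label{eq:inv}
p\Vdash^*\phi_{\gamma,\delta}\quad\Longleftrightarrow\quad\epsilon p\Vdash^*\phi_{\gamma+\epsilon,\delta+\epsilon}.\tag{$*$}
\end{equation}
Indeed, Observation~\ref{obs:mix} gives $\epsilon'\subseteq\Omega$ with $\epsilon'\cap\mu=\epsilon$ and $\epsilon'u$ compatible with $u$. If the left side holds, then $\epsilon p\cat\epsilon'u$ forces $\phi_{\gamma+\epsilon,\delta+\epsilon}$. So no $p'\le\epsilon p$ has $p'\Vdash^*\neg\phi_{\gamma+\epsilon,\delta+\epsilon}$, and the right side follows from the choice of $u$. The converse is symmetric.

For $x\in X_\mu$ and $\nu\in C\cap\mu$, let $F_\nu(x)$ be the set of conditions $t\cat(\{\mu\},f)$ with $t\in x_\nu$, with $f$ above $\nu$, and with $f(\mu)\in g^x$. This set is directed. It also contains a condition deciding any given $\phi_{\gamma,\delta}$ in the sense of $\Vdash^*$. To see this, apply Corollary~\ref{cor:prikry}$(1)$ with $\Abb=\Pbb_\nu$ to the statement that some $p$ in the $\Pbb_\mu$-generic has $p\Vdash^*\phi_{\gamma,\delta}$. It shows that the pairs $(t,f(\mu))$ coming from deciding conditions of this form are dense in $\Pbb_\nu\times\Qbb_\mu$, and $x_\nu\times g^x$ is generic for this product.

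Now define
\[
\gamma x\preceq_\nu\delta x\quad\Longleftrightarrow\quad\text{some }p\in F_\nu(x)\text{ has }p\Vdash^*\phi_{\gamma,\delta}.
\]
Since $F_\nu(\epsilon x)=\epsilon F_\nu(x)$, the equivalence \eqref{eq:inv} shows that this does not depend on $x$. So the sequence is in $\D$. Any finitely many comparisons are decided by one condition in $F_\nu(x)$, so $\preceq_\nu$ is a linear preorder.

For $(1)$, take $p\in G_\mu$ deciding $\phi_{\gamma,\delta}$. If $\nu\in C\cap\mu$ is at least as large as all stem points of $p$ below $\mu$, then $p$ with $\nu$ added to its stem belongs to $F_\nu(G_\mu)$. (If $\nu=0$ there is nothing to add.)

For the rest, let $W=V[G_\nu]$, $g=g^{G_\mu}$, and $K=\{\gamma\in\Pcal(\mu)^V:\gamma\cap\nu=\emptyset\}$. For $x\in KG_\mu$ we have $x_\nu=G_\nu$, so $F_\nu(x)$ is computed from $G_\nu$ and $g^x$. Hence the image of $\preceq_\nu$ under $x\mapsto g^x$ is definable in $W[g]$ from $Kg$ and parameters in $W$. Also, anything definable in $W[g]$ from $Kg$, a set $y$, and parameters in $W$ is in $\D_\nu(y)$. This is because $Kg\in\D_\nu$ and each of its members generates $W[g]$ over $W$. So Proposition~\ref{prop:local}$(2)$ gives an embedding as in $(2)$. Applying Proposition~\ref{prop:local}$(1)$ to the image of $c$ gives $c\in\D_\nu$ or $G_\mu\in\D_\nu(c)$. Lemma~\ref{lem:basic}$(3)$ finishes the proof.
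\end{proof}

\subsection{Points and cuts}

Call a set $a$ \emph{tame} if $\D(a)=\D_\xi$ for some $\xi\in C$. We pass through limit points of $C$ by means of ultraproducts.

\begin{lemma}\label{lem:ultra}
Let $\rho\le\eta\in C$, let $U$ be an ultrafilter on $\rho$, and let $\seq{a_i:i<\rho}$ be a sequence of tame sets, with equivalence class $a^*$ modulo $U$. Then there is $\zeta\in C$ such that $\D_\eta(a^*)=\D_\zeta$ and $a_i\in\D_\zeta$ for $U$-almost all $i$.
\end{lemma}

\begin{proof}
Say $\D(a_i)=\D_{\xi_i}$. Choose codes defining $a_i$ and $G_{\xi_i}$ from each other. By Lemma~\ref{lem:basic}$(2)$, the sequences of codes, the sequence of the $\xi_i$, and $U$ are in $\D_\eta$. So over $\D_\eta$, the set $a^*$ is interdefinable with the class of $\seq{G_{\xi_i}}$ modulo $U$.

Let $\xi$ be least such that $\xi_i\le\xi$ for almost all $i$. Then $\xi\in C$, as $C$ is club. Moreover $G_\xi$ is the only $x\in X_\xi$ with $x_{\xi_i}=G_{\xi_i}$ for almost all $i$, since a nonempty $\gamma\subseteq\xi$ meets almost every $\xi_i$. So $\zeta=\max(\xi,\eta)$ works.
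\end{proof}

If $\mu\in C$ is a limit point, then it is singular. So we can fix $\rho<\mu$, an increasing cofinal sequence $\seq{\nu_i:i<\rho}$ in $C\cap\mu$, and an ultrafilter $U$ on $\rho$ containing all final segments. These lie in $\D_\eta$ whenever $\rho\le\eta\in C$. We use this notation in the next two proofs.

\begin{proposition}\label{prop:tame}
If $I\in\D$ is a linear order, then every $a\in I\cap M$ is tame. In particular, every bounded subset of $\Omega$ is tame.
\end{proposition}

\begin{proof}
We use induction on the least $\mu\in C$ with $a\in\D_\mu$, simultaneously for all $I$. The case $\mu=0$ is trivial. Otherwise, substituting in a definition of $a$ gives a function $F:X_\mu\to I\cup\{\infty\}$ in $\D$ with $F(G_\mu)=a$. Here $\infty$ is a new greatest point, used as a default value. Let $\preceq$ be the induced preorder and $c$ the block of $G_\mu$, so that $\D(c)=\D(a)$.

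Apply Lemma~\ref{lem:approx}, and let $c_\nu$ be the $\preceq_\nu$-block of $G_\mu$. Then $c_\nu$ is tame. For either $\D(c_\nu)=\D_\mu$, or $c_\nu\in\D_\nu$ and the induction hypothesis applies to it, as a point in the order of blocks. If $C\cap\mu$ has a maximum $\nu$, then $c=c_\nu$ and we are done.

Otherwise fix $\eta\in C$ with $\rho\le\eta<\mu$, and let $c^*$ be the class of $\seq{c_{\nu_i}}$ modulo $U$. The block $c$ consists of the points lying in almost every $c_{\nu_i}$. Conversely, any point of $c$ determines $c^*$ through its own $\preceq_{\nu_i}$-blocks. Thus $\D_\eta(c)=\D_\eta(c^*)$, which is some $\D_\zeta$ by Lemma~\ref{lem:ultra}. Minimality of $\mu$ gives $\zeta\ge\mu$. So $G_\mu\in\D_\eta(c)$, and $\D(c)=\D_\mu$ by Lemma~\ref{lem:basic}$(3)$.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $\eta,\mu\in C$, and let $J\in\D_\eta$ be a linear order with at least two points, one of which is in $\D_\mu$. Then $J$ has a proper cut in $\D_\eta$.
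\end{proposition}

\begin{proof}
We use induction on $\mu$, simultaneously for all $\eta$ and $J$. If $\mu\le\eta$, the given point yields a cut. So assume $\eta<\mu$.

The induction hypothesis has the following consequence, which we call \emph{descent}: if a linear order in $\D_\xi$ has a proper cut in $\D_\nu$ for some $\nu<\mu$, then it has one in $\D_\xi$. Indeed, consider its proper cuts, linearly ordered by inclusion. If there is only one, it is in $\D_\xi$. Otherwise this order has a proper cut in $\D_\xi$, by induction, and the union of that cut is a proper cut of the original order.

We may assume that $J$ is a suborder of some $I\in\D$. To arrange this, substitute each $x\in X_\eta$ for $G_\eta$ in the definition of $J$, and take the ordered sum of those results which are linear orders. Here $X_\eta$ is ordered by first difference, using a well-order of $\Pbb_\eta$ in $V$.

As before, take $F:X_\mu\to I\cup\{\infty\}$ in $\D$ with $F(G_\mu)\in J$, and let $\preceq$ be the induced preorder. Put $Y=F^{-1}[J]\in\D_\eta$. If $F$ is constant on $Y$, then $J$ has a point in $\D_\eta$. So assume that $Y$ meets two blocks. It suffices to find a proper cut of $(Y,\preceq)$ in $\D_\eta$. By descent we may increase $\eta$ below $\mu$. So if $\mu$ is a limit point, assume $\rho\le\eta$.

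Apply Lemma~\ref{lem:approx}. For each $\nu\in C\cap\mu$ we have:
\begin{itemize}
\item[$(\dagger)$] Every $Z\subseteq X_\mu$ in $\D_\eta$ which meets two $\preceq_\nu$-blocks has a proper $\preceq_\nu$-cut in $\D_\eta$.
\end{itemize}
To prove this, take the embedding from Lemma~\ref{lem:approx}$(2)$ and split $Z$ at the first coordinate where the embedding is not constant on $Z$. This gives a proper cut in $\D_{\max(\eta,\nu)}$, and descent applies. If $C\cap\mu$ has a maximum, then $(\dagger)$ with $Z=Y$ completes the proof.

Suppose then that $\mu$ is a limit point, and that $(Y,\preceq)$ has no proper cut in $\D_\eta$. Let $\seq{B_\alpha:\alpha<\beta}\in\D_\eta$ list the subsets of $X_\mu$ in $\D_\eta$, with $\beta<\Omega$. For $x\in X_\mu$ and $i<\rho$ put
\[
y_i(x)=\{\alpha<\beta:B_\alpha\text{ is a }\mathord{\preceq_{\nu_i}}\text{-cut containing }x\}.
\]
If $x,x'\in Y$, then $y_i(x)=y_i(x')$ for almost all $i$. Otherwise choose $\alpha_i\in y_i(x)\mathbin\triangle y_i(x')$ for almost all $i$. The sequence $\seq{\alpha_i}$ is in $\D_\eta$ by Lemma~\ref{lem:basic}$(2)$. The points lying in almost every $B_{\alpha_i}$ then form a $\preceq$-cut in $\D_\eta$ which separates $x$ from $x'$, contrary to assumption.

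So the class of $\seq{y_i(x)}$ modulo $U$ is the same for all $x\in Y$, and therefore lies in $\D_\eta$. Each $y_i(x)$ is tame by Proposition~\ref{prop:tame}. Lemma~\ref{lem:ultra} now gives, for each $x\in Y$, that $y_i(x)\in\D_\eta$ for almost all $i$.

Pick $x\prec x'$ in $Y$, and then $i$ such that $x\prec_{\nu_i}x'$ and $y_i(x)=y_i(x')\in\D_\eta$. The set $Z=\{z\in X_\mu:y_i(z)=y_i(x)\}$ is in $\D_\eta$ and meets two $\preceq_{\nu_i}$-blocks. By $(\dagger)$ it has a proper $\preceq_{\nu_i}$-cut in $\D_\eta$. The downward closure of this cut in $X_\mu$ is some $B_\alpha$, and it separates two points of $Z$. This contradicts the definition of $Z$.
\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We show that $(M,\Xcal)$ is as required. Since $\Omega$ is inaccessible, $M\models\ZFC$ and class replacement holds. We have $\D_\nu=\D(x)$ for every $x\in X_\nu$, so $(M,\Xcal)\in\D$. Any finitely many set and class parameters lie in one $\D_\nu$, and then so does every class definable from them over $(M,\Xcal)$. Thus $(M,\Xcal)\models\MK$.

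Let $I\in\Xcal$ be a linear order, say $I\in\D_\eta$. For $\alpha<\Omega$, let $I_\alpha$ consist of its points of rank less than $\alpha$. Let $J_\alpha\in M\cap\D_\eta$ be the set of all cuts of $I_\alpha$, ordered by inclusion. If $y$ is a bounded subset of $\Omega$, then $\D_\eta(y)$ is some $\D_\zeta$ by Proposition~\ref{prop:tame}. So Proposition~\ref{prop:cut} verifies the hypothesis of Lemma~\ref{lem:cuts} for $J_\alpha$. Taking least codes, we obtain a sequence in $\D_\eta$ of embeddings $h_\alpha:J_\alpha\to2^{\lambda_\alpha}$, with each $\lambda_\alpha<\Omega$.

For $a\in I$, let $h(a)$ be the concatenation, over $\alpha\le\operatorname{rank}(a)+1$, of the sequences
\[
h_\alpha(\{b\in I_\alpha:b<a\})\cat h_\alpha(\{b\in I_\alpha:b\le a\}).
\]
This is a surreal number of $M$. Suppose $a<a'$. Each cut associated with $a$ is contained in the corresponding cut for $a'$. One of the inclusions is strict as soon as $I_\alpha$ contains $a$ or $a'$. So $h(a)$ and $h(a')$ disagree within their common domain, and $h(a)<h(a')$. Thus $h\in\Xcal$ embeds $I$ into $\No$.

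It remains to find the pairs. In $V$ choose, for each $\mu\in E$, a subgroup $L_\mu\le\Pcal(\mu)$ of index two which contains no singleton. This is possible because the singletons are linearly independent. For $0<\mu\in C$, the set $X_\mu$ splits into two $L_\mu$-orbits. The sequence of these pairs is in $\D$ and has ordertype $\Omega$.

Suppose it has a choice function in $\D_\nu$, with $\nu>0$, and let $\mu$ be the next point of $C$. Then $L_\mu G_\mu\in\D_\nu$. So for some $v\in V$, a condition $p\in G$ forces
\[
\ev(v,\dot G_\nu)=L_\mu\dot G_\mu.
\]
We may take $p=t\cat u$, where $t\in\Pbb_\nu$ and $u$ has first stem point $\mu$. There are $2^\mu$ subsets of $\mu\setminus\nu$ outside $L_\mu$. By Observation~\ref{obs:mix}, there is $\gamma$ with $\gamma\cap\nu=\emptyset$ and $\gamma\cap\mu\notin L_\mu$ such that $p$ and $\gamma p$ are compatible. Let $G'$ be a generic containing both. Then $G'$ and $\gamma G'$ both contain $p$. They give the same extension, the same $S$, and the same generic for $\Pbb_\nu$. Hence $L_\mu G'_\mu=L_\mu\gamma G'_\mu$, which is impossible since the action on $X_\mu$ is free.
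\end{proof}

\section{Conclusions and further directions}\label{conclusion}

The two universality theorems for $\No$ have much the same proof, but they differ in strength. In the model of Theorem~\ref{thm:line}, the field of Corollary~\ref{cor:onefield} embeds into the surreals as an order and does not embed as a field.

\textbf{The cost of rejecting global choice is real.} In a class potentialist system whose worlds satisfy $\GB$, the worlds with \textbf{Field Universality} are exactly those with a global well-order. So a potentialist who wants the surreals to be possibly a universal ordered field must face the difficulties about global choice raised in \cite{BW}. If she wants universality already at the world of definable classes, she must accept that $V=\HOD_x$ for some set $x$.

\textbf{The surreal line asks for less.} \textbf{Line Universality} is compatible with full impredicative comprehension and a universe that cannot even be linearly ordered, since a linear order of the universe would choose from every pair. We have made no attempt to optimise the large cardinal hypothesis used to show this.

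The classes of our model are specified from outside its sets. For a bottom-up potentialist, who begins with the definable classes, it would be interesting to know whether this can be avoided.

\begin{question}
Is there a model of $\ZFC$ in which every definable linear order has a definable embedding into $\No$, but there is no definable global well-order, allowing parameters throughout?
\end{question}

\end{document}
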